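\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\dist}{\operatorname{dist}}

\title[Least-squares DFA for continuous functions]{Least-Squares Detrended Fluctuation Analysis for Continuous Functions and Pisot Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gil-Maqueda and Itz\'a-Ortiz showed that a continuous version of Detrended Fluctuation Analysis (DFA), based on increments, assigns the exponent one to continuous signals. We treat DFA with its usual detrending, by least-squares polynomials of degree $k$ on non-overlapping windows, and we allow any set of window lengths. We find a necessary and sufficient condition on this set for the DFA exponent of every continuous signal to equal the Sobolev exponent of the integrated signal, truncated at $k+1$. We also extend the linear small-scale law to every degree, with no smoothness assumption on the signal.

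For $k\ge1$ and window lengths in geometric progression with ratio $\rho$, the exponent is correct for all continuous signals if and only if $k=1$ or $\rho$ is not a Pisot number. For Pisot ratios we determine all the errors that can occur. In the language of approximation theory, these are inverse and saturation theorems for piecewise polynomials that need no mixing condition on the knots.
\end{abstract}
\maketitle

\section*{Introduction}

Detrended Fluctuation Analysis (DFA), due to Peng et al.\ \cite{Peng}, is a standard way of attaching a scaling exponent to a signal. One integrates the signal, cuts the result into windows of length $r$, and subtracts from each piece its least-squares polynomial of degree $k$. The root mean square of the remainder is the fluctuation $\cF_k(r)$, and the exponent is the slope of $\log\cF_k(r)$ against $\log r$. For random signals, the expected squared fluctuation is well understood \cite{Lov,TTW}. Here the signal is a single function $x$ on an interval $[0,M]$, with mean $\bar x$ and integrated function $y$.

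This setting was studied by Gil-Maqueda and Itz\'a-Ortiz \cite{GI}. They replace the least-squares remainder by the increment $y(t)-y(t-r)$, for $t\in[m,M]$, and prove that for continuous $x$ the resulting fluctuation satisfies
\begin{equation}\label{GIlaw}
\lim_{r\to0^+}\frac{\cF(r)}{r}=\Bigl(\frac1{M-m}\int_m^M(x-\bar x)^2\Bigr)^{1/2}.
\end{equation}
They infer that in continuous time any DFA with polynomial detrending collapses to the exponent one. An increment, however, only removes constants, so \eqref{GIlaw} corresponds to $k=0$. We show that there is no collapse for $k\ge1$, and we determine what the method measures.

The answer depends on the set $\cR$ of window lengths in use, through two features. The \emph{gap index} $\lambda(\cR)$ equals $\limsup\log r_{j+1}/\log r_j$ when $\cR$ is a decreasing sequence. A point $\tau\in(0,M)$ is \emph{$\beta$-resonant}, with $\beta>1$, if $\dist(\tau,r\Z)=O(r^\beta)$ for $r\in\cR$. Our results are the following.

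First, let $k\geq1$. The DFA exponent equals the Sobolev exponent of $y$, truncated at $k+1$, for every continuous $x$ if and only if $\lambda(\cR)=1$ and either $k=1$ or no point is resonant (Theorem~\ref{exponent}).

Second, let $k\ge0$, $\lambda_k=\frac{2k+2}{2k+1}$ and $\lambda(\cR)<\lambda_k$. The law
\[
\limsup_{r\to0,\ r\in\cR}\frac{\cF_k(r)}{r^{k+1}}
=\frac{(k+1)!}{(2k+2)!\sqrt{2k+3}}\Bigl(\frac1M\int_0^M\bigl((x-\bar x)^{(k)}\bigr)^2\Bigr)^{1/2},
\]
with the value $+\infty$ when $x\notin H^k$, holds for every continuous $x$ if and only if $k\le1$ or no point is $\lambda_k$-resonant (Theorem~\ref{limit}). For $k=0$ it holds for all integrable $x$ and is the least-squares form of \eqref{GIlaw}. For $k=1$ the bound $\lambda_1=4/3$ is optimal.

Third, for the customary choice $\cR=\{r_0\rho^{-j}\}$, resonance occurs exactly when $\rho$ is a Pisot number. We list all pairs formed by a true and a measured exponent in terms of the conjugates of $\rho$ (Corollary~\ref{pairs}).

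Several earlier works are close to ours. Kiyono \cite{Kiy} computed the response of DFA to a sinusoid and, neglecting the interaction between frequencies, found the ceiling $k+1$; the constant above agrees with his formula (28). Leonarduzzi et al.\ \cite{Leo} related the multifractal form of DFA to local regularity in $L^2$. The strongest rigorous results that we know come from approximation theory, because $\cF_k(r)$ is the error of best approximation of $y$ by piecewise polynomials. The direct estimates (Lemma~\ref{basic}(1) and Theorem~\ref{limit}(1)) belong to that classical theory, and our contribution is the converse direction. Converse theorems are known when all the lengths $M/n$ are used \cite{BR,Gai,Ric}, and more generally under a mixing condition \cite{DR}, \cite[\S12.2]{DL}. Roughly, this condition asks that for each point and each scale $r$, some partition of mesh at most $r$ keep its knots at distance at least $cr$ from the point. By Dirichlet's theorem on simultaneous approximation, no geometric progression satisfies it. Without mixing, Garrig\'os, Seeger and Ullrich \cite{GSU}, extending work of Golubov and Bo\v ckarev cited there, showed that Haar coefficients give equivalent Besov and Sobolev norms on functions already known to lie in these spaces. That is the case of $k=0$ and nested dyadic partitions. The idea that a priori regularity can replace mixing comes from those works, and the control of smoothness by jumps is standard for splines. Our new tools are a way of following jumps through partitions that are not nested (Lemma~\ref{alternative}) and an iteration of a two-scale inequality (Lemma~\ref{jumps}(3)).

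Section~1 deals with sets of scales and their resonant points. Section~2 defines the model and contains the main theorems, followed by examples. Section~3 draws the conclusions.

\section{Sets of Scales and Resonant Points}

Fix $M>0$. This section concerns only the window lengths.

\begin{definition}
A \textbf{set of scales} is a set $\cR\subset(0,M/2]$ with $\inf\cR=0$. Writing $\cR(h)=\sup(\cR\cap(0,h])$, its \textbf{gap index} is
\[
\lambda(\cR)=\limsup_{h\to0^+}\frac{\log\cR(h)}{\log h}\in[1,\infty].
\]
\end{definition}

\begin{definition}
Put $d(\tau,r)=\dist(\tau,r\Z)$ and let $\beta>1$. A point $\tau\in(0,M)$ is \textbf{$\beta$-resonant} if $d(\tau,r)=O(r^\beta)$ as $r\to0$ in $\cR$. It is \textbf{resonant} if this holds for some $\beta>1$.
\end{definition}

\begin{example}\normalfont
The sets $(0,M/2]$ and $\{M/n:n\ge2\}$ have gap index $1$, and so does every geometric progression. If $\cR$ contains both $M/n$ and $M/(n+1)$ for infinitely many $n$, then no point is resonant, since
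\[
0<\dist(\tau/M,\Z)\le\dist(n\tau/M,\Z)+\dist((n+1)\tau/M,\Z).
\]
\end{example}

\begin{lemma}\label{select}
Let $\cR$ be a set of scales.
\begin{enumerate}
\item If $\lambda(\cR)=1$, there is a sequence $(r_j)$ in $\cR\cap(0,1)$ with $r_{j+1}\le r_j/4$ and $\log r_{j+1}/\log r_j\to1$.
\item If $\lambda(\cR)<\mu$, there are $\mu_0>1$ and a sequence $(r_j)$ in $\cR\cap(0,1)$ with $r_j^{\mu}\le r_{j+1}\le r_j^{\mu_0}\le r_j/4$.
\item If $\lambda(\cR)>1$, there are $\delta\in(0,1)$ and an infinite set $N$ of positive integers such that $\cR$ does not meet $[2^{-n(1+\delta)},2^{-n(1-\delta)}]$ for any $n\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from a small $r_1\in\cR$ and choose $r_{j+1}\in\cR\cap[\cR(h)/2,h]$. For (1) take $h=r_j/4$. For (2) take $h=r_j^{\mu_0}$, where $\mu_0>1$ satisfies $\mu_0\lambda(\cR)<\mu$. In case (3) there are $\theta>1$ and arbitrarily small $h$ with $\cR\cap[h^\theta,h]=\emptyset$. Choose $\delta$ with $(1+\delta)/(1-\delta)<\theta$ and, for each sufficiently small such $h$, take $n=\lceil\log_2(1/h)/(1-\delta)\rceil$.
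\end{proof}

A \emph{Pisot number} is a real algebraic integer $\rho>1$ whose other conjugates have modulus less than $1$. The integers $2,3,\dots$ are included. We use Pisot's theorem \cite[Chapter~I]{Sal}: if $\rho>1$, $\xi>0$ and $\sum_j\dist(\xi\rho^j,\Z)^2<\infty$, then $\rho$ is a Pisot number. Define
\[
\kappa(\rho)=\begin{cases}
0&\text{if $\rho$ is not a Pisot number},\\
\infty&\text{if $\rho$ is an integer},\\
-\log|\rho_2|/\log\rho&\text{otherwise},
\end{cases}
\]
where $\rho_2$ has the largest modulus among the conjugates other than $\rho$. The next statement is a standard refinement of Pisot's theorem.

\begin{theorem}\label{pisot}
Let $\cR=\{r_0\rho^{-j}:j\ge0\}$ with $\rho>1$, and let $\beta>1$. A $\beta$-resonant point exists if and only if $\beta\le1+\kappa(\rho)$.
\end{theorem}
\begin{proof}
With $\xi=\tau/r_0$, the point $\tau$ is $\beta$-resonant precisely when
\begin{equation}\label{res}
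\dist(\xi\rho^j,\Z)=O(\rho^{-j(\beta-1)}).
\end{equation}
If $\beta\le1+\kappa(\rho)$, then $\rho$ is a Pisot number, with conjugates $\rho=\rho_1,\dots,\rho_D$. Since $\sum_i\rho_i^j\in\Z$, the estimate \eqref{res} holds for $\xi=1$.

Conversely, assume \eqref{res}. Then $\rho$ is a Pisot number, and we may suppose $D\ge2$. Write $\xi\rho^j=n_j+\varepsilon_j$ with $n_j$ the nearest integer. Let $\sum_lq_lz^l$ be the minimal polynomial of $\rho$. The integers $\sum_lq_ln_{j+l}=-\sum_lq_l\varepsilon_{j+l}$ tend to zero, so they vanish for large $j$. Hence $n_j=\sum_i\xi_i\rho_i^j$ for large $j$, with uniquely determined $\xi_i$ in the splitting field. Dividing by $\rho^j$ gives $\xi_1=\xi\ne0$. By uniqueness, an automorphism taking $\rho_1$ to $\rho_2$ takes $\xi_1$ to $\xi_2$, so $\xi_2\ne0$. Finally $\varepsilon_j=-\sum_{i\ge2}\xi_i\rho_i^j$, and inverting a Vandermonde matrix gives
\[
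|\xi_2\rho_2^j|\le C\max_{0\le l\le D-2}|\varepsilon_{j+l}|=O(\rho^{-j(\beta-1)}).
\]
Therefore $|\rho_2|\le\rho^{1-\beta}$, that is, $\beta\le1+\kappa(\rho)$.
\end{proof}

\section{The Least-Squares DFA Model}

Fix the degree $k\ge0$. From here on, ``polynomial'' means polynomial of degree at most $k$. We write $\|\cdot\|_I$ for the norm of $L^2(I)$, omitting $I=[0,M]$, and $H^s$ for the $L^2$ Sobolev space on $(0,M)$. Constants $C,c>0$ may depend on $k$, $M$, the signal and the exponents under discussion, but never on a scale or on the index $j$.

\subsection{First step: the integrated function and its regularity.}

\begin{definition}
Let $x$ be integrable on $[0,M]$, with mean $\bar x$. Its \textbf{integrated function} is $y(t)=\int_0^t(x-\bar x)$, as in \cite{GI}. Its \textbf{regularity exponent} is
\[
\sigma(x)=\sup\{s\in[0,k+1]:y\in H^s\}.
\]
For an interval $I\subset[0,M]$, we denote by $E(I)$ the distance in $L^2(I)$ from $y$ to the polynomials.
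\end{definition}

If $x$ is continuous, then $\sigma(x)\ge1$. Let $\Delta_vy(t)=y(t+v)-y(t)$, and let
\[
\omega(h)=\sup_{0<v\le h}\|\Delta_v^{k+1}y\|_{[0,M-(k+1)v]}
\]
be the modulus of smoothness. It is nondecreasing in $h$, is a seminorm in $y$, and is at most $2^{k+1}\|y\|$. We use the following standard facts; see \cite[Chapters 2 and 6]{DL} and, for the embeddings, \cite{Tri}.
\begin{itemize}
\item[(W1)] $\omega(h)\le C(h/r)^{k+1}\omega(r)$ for $0<r\le h$.
\item[(W2)] $y\in H^{k+1}$ if and only if $\omega(h)=O(h^{k+1})$.
\item[(W3)] For each $h>0$ there is $g\in H^{k+1}$ with $\|y-g\|+h^{k+1}\|g^{(k+1)}\|\le C\omega(h)$.
\item[(W4)] For $0<s<k+1$, the condition $\omega(h)=O(h^s)$ defines the Besov space $B^s_{2,\infty}$, and $H^s\subset B^s_{2,\infty}\subset H^{s'}$ for $s'<s$.
\end{itemize}
In particular, $\sigma(x)=\sup\{s\in[0,k+1]:\omega(h)=O(h^s)\}$. For a polynomial $Q(t)=\sum_iq_i(t-\tau)^i$ we put
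\[
|Q|_{\tau,h}=\sum_{i=0}^k|q_i|\,h^{i+1/2}.
\]

\begin{lemma}\label{local}
\begin{enumerate}
\item If intervals $I\subset[0,M]$ have disjoint interiors and lengths at most $2h$, then $\sum_IE(I)^2\le C\omega(h)^2$.
\item If $V\subset[\tau-(k+2)h,\tau+(k+2)h]$ is an interval of length at least $h/4$, then $c|Q|_{\tau,h}\le\|Q\|_V\le C|Q|_{\tau,h}$ for all polynomials $Q$, with constants depending only on $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $g$ from (W3). Taylor's formula gives $E(I)\le\|y-g\|_I+|I|^{k+1}\|g^{(k+1)}\|_I$, and (1) follows by squaring and summing. For (2), rescale to $\tau=0$ and $h=1$. The function $(Q,V)\mapsto\|Q\|_V$ is continuous and positive on the compact set of admissible pairs with $|Q|_{0,1}=1$.
\end{proof}

\begin{definition}
Let $p\in\{0,\dots,k\}$. The function $y$ has a \textbf{break of order $p$} at $\tau\in(0,M)$ if $E([\tau-h,\tau+h])\ge ch^{p+1/2}$ for some $c>0$ and all small $h$.
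\end{definition}

\begin{lemma}\label{break}
If $y$ has a break of order $p$, then $\sigma(x)\le p+\frac12$ and $p\ge1$. If $x$ is continuous, then $p\ge2$.
\end{lemma}
\begin{proof}
Lemma~\ref{local}(1) gives $\omega(h)\ge ch^{p+1/2}$. Since $y$ is continuous, $E([\tau-h,\tau+h])=o(h^{1/2})$, so $k\ge p\ge1$. If $x$ is continuous, comparison with the tangent line at $\tau$ gives $E([\tau-h,\tau+h])=o(h^{3/2})$.
\end{proof}

When $k\ge1$, adding an affine function to $y$ changes none of the quantities in this paper. We may then describe a signal by giving any absolutely continuous $y$, with $x=y'$.

\begin{example}\label{tests}\normalfont
Let $k\ge1$.

(a) Let $g_{p,\tau}(t)=(t-\tau)_+^p$, with $1\le p\le k$ and $\tau\in(0,M)$. The function $\Delta_v^{k+1}g_{p,\tau}$ is $O(v^p)$ and is supported in an interval of length $(k+1)v$, so $\omega(h)\le Ch^{p+1/2}$. By scaling, $g_{p,\tau}$ has a break of order $p$ at $\tau$. Hence $\sigma=p+\frac12$. The signal is continuous when $p\ge2$.

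(b) For $1\le s\le k+1$ and an infinite set $N\subset\N=\{1,2,\dots\}$, let
\[
w_{s,N}(t)=\sum_{n\in N}n^{-2}2^{-ns}\sin(2\pi2^nt/M).
\]
This function is $C^1$, so the signal is continuous. Estimating term by term,
\begin{equation}\label{weier}
\omega(h)+h^{-1/2}E([\tau-h,\tau+h])\le C\sum_{n\in N}n^{-2}2^{-ns}\min\{1,(2^nh)^{k+1}\}\le Ch^s.
\end{equation}
For large $n\in N$ and $v=2^{-n-1}M$, the operator $\Delta_v^{k+1}$ multiplies the $n$th term by $(-2)^{k+1}$. Orthogonality on $[0,M/2]$ gives $\omega(v)\ge cn^{-2}2^{-ns}$. Hence $\sigma=s$.
\end{example}

\subsection{Second step: the fluctuation function and the jumps of the fit.}

\begin{definition}
For $0<r\le M/2$, the \textbf{nodes} are the points of $T_r=r\Z\cap[r,M-r]$. They cut $[0,M]$ into \textbf{windows}. Let $S_r$ coincide on each window with the least-squares polynomial of $y$ on that window, and put $e(r)=\|y-S_r\|$. The \textbf{fluctuation function} is
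\[
\cF_k(r)=\frac{e(r)}{\sqrt M}=\Bigl(\frac1M\sum_{\text{windows }I}E(I)^2\Bigr)^{1/2}.
\]
The \textbf{DFA exponent} along a set of scales $\cR$ is
\[
\alpha(x)=\sup\{s\in[0,k+1]:\cF_k(r)=O(r^s)\text{ as $r\to0$ in $\cR$}\}.
\]
\end{definition}

Thus $\alpha(x)$ is the lower limit of $\log\cF_k(r)/\log r$, truncated at $k+1$. All windows have length $r$ except the last, which absorbs the remainder when $r$ does not divide $M$ and has length in $[r,2r)$. Note that $e(r)$ is a seminorm in $y$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $e(r)\le C\omega(r)$. In particular, $\alpha(x)\ge\sigma(x)$.
\item If $y$ has a break of order $p$ at $\tau$, then $d(\tau,r)^{p+1/2}\le Ce(r)$ for small $r$.
\item If $y=g_{p,\tau}$ and $2r\le\min\{\tau,M-\tau\}$, then $e(r)\le d(\tau,r)^{p+1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma~\ref{local}(1). Let $d=d(\tau,r)\le r/2$. For small $r$ the interval $[\tau-d,\tau+d]$ lies in one window, so $E([\tau-d,\tau+d])\le e(r)$, which gives (2). In (3), only a window containing $\tau$ can contribute, and one of its endpoints is at distance $d$ from $\tau$. On that window one of the polynomials $0$ and $(t-\tau)^p$ agrees with $y$ outside an interval of length $d$, on which the error is at most $d^p$.
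\end{proof}

For $u\in T_r$, let $P_u^-$ and $P_u^+$ be the polynomials that define $S_r$ to the left and to the right of $u$. We call the polynomial $J_{r,u}=P_u^+-P_u^-$ the \emph{jump} at $u$. The fluctuation function does not see the jumps, and the next lemma shows that they are all it misses.

\begin{lemma}\label{jumps}
Let $0<r\le M/2$.
\begin{enumerate}
\item If $|\tau_u-u|\le r$ for each $u\in T_r$, then
\[
\omega(r)\le Ce(r)+C\Bigl(\sum_{u\in T_r}|J_{r,u}|_{\tau_u,r}^2\Bigr)^{1/2}.
\]
\item If $u\in T_r$, $0<h\le4r$, $|\tau-u|\le h/4$ and $B=[\tau-h,\tau+h]\subset[0,M]$, then
\[
|J_{r,u}|_{\tau,h}\le C\bigl(E(B)+\|y-S_r\|_B\bigr).
\]
\item For $0<h\le r$,
\[
\omega(r)\le C(r/h)^{k+1/2}\bigl(\omega(h)+e(r)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The part $y-S_r$ contributes at most $2^{k+1}e(r)$ to $\omega(r)$. Up to a polynomial, $S_r=\sum_uJ_{r,u}\chi_{[u,\infty)}$. For $0<v\le r$, the function $\Delta_v^{k+1}(J_{r,u}\chi_{[u,\infty)})$ vanishes outside $[u-(k+1)v,u]$. By Lemma~\ref{local}(2), its norm is at most
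\[
2^{k+1}\|J_{r,u}\|_{[u,u+(k+1)r]}\le C|J_{r,u}|_{\tau_u,r}.
\]
Each point lies in at most $k+2$ of these supports, so the estimate follows.

(2) The intervals $V^-=[u-h/4,u]$ and $V^+=[u,u+h/4]$ lie in $B$ and in the two windows adjacent to $u$. If $P$ is the least-squares polynomial of $y$ on $B$, then $\|P_u^\pm-P\|_{V^\pm}\le E(B)+\|y-S_r\|_B$. Apply Lemma~\ref{local}(2) to both terms of $J_{r,u}=(P_u^+-P)-(P_u^--P)$.

(3) The intervals $B_u=[u-h/2,u+h/2]$ have disjoint interiors. By (2),
\[
|J_{r,u}|_{u,r}\le(2r/h)^{k+1/2}|J_{r,u}|_{u,h/2}\le C(r/h)^{k+1/2}\bigl(E(B_u)+\|y-S_r\|_{B_u}\bigr).
\]
Insert this in (1), with $\tau_u=u$, and use Lemma~\ref{local}(1).
\end{proof}

The following alternative is the central step. It makes no assumption on the relative position of the partitions.

\begin{lemma}\label{alternative}
Let $(r_j)_{j\ge1}$ be a sequence in $(0,M/2]$ with $r_{j+1}\le r_j/4$. Let $s>0$ with $s-\frac12\notin\Z$, and suppose that
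\begin{equation}\label{hyp}
e(r_j)+e(r_{j+1})=O(r_{j+1}^s).
\end{equation}
Then at least one of the following holds:
\begin{itemize}
\item[(i)] $\omega(r_j)=O(r_j^s)$;
\item[(ii)] $y$ has a break of some order $p<s-\frac12$, and $\omega(r_j)=O(r_j^{p+1/2})$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $T_j$ and $S_j$ for $T_{r_j}$ and $S_{r_j}$.

\emph{Chains of nodes.} For $u\in T_j$, let $\phi_j(u)$ be the multiple of $r_{j+1}$ nearest to $u$, taking the smaller one in case of a tie. Since $|\phi_j(u)-u|\le r_{j+1}/2\le r_j/8$, this defines an injective map $\phi_j\colon T_j\to T_{j+1}$. A \emph{chain} is a sequence $\gamma=(u_j)_{j\ge j_0}$ with $u_j\in T_j$ and $u_{j+1}=\phi_j(u_j)$, such that $j_0=1$ or $u_{j_0}\notin\phi_{j_0-1}(T_{j_0-1})$. By injectivity, each node of $T_j$ is the $j$th term of exactly one chain. Let $\Gamma$ be the countable set of chains. A chain $\gamma$ converges to a point $\tau_\gamma$ with
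\[
|\tau_\gamma-u_j|\le\tfrac12\sum_{l>j}r_l\le r_{j+1},
\]
and $\tau_\gamma\in(0,M)$ because $u_j\in[r_j,M-r_j]$. Put $Q_{j,\gamma}=J_{r_j,u_j}$ for $j\ge j_0$ and $Q_{j,\gamma}=0$ for $j<j_0$, and expand
\[
Q_{j,\gamma}(t)=\sum_{i=0}^kb_{j,i}(\gamma)(t-\tau_\gamma)^i.
\]
Each $b_{j,i}$ is a finitely supported element of $\ell^2(\Gamma)$.

\emph{Jumps vary slowly along chains.} Fix $j$ and put $h=r_{j+1}$. Let $\gamma$ be a chain with $j_0\le j+1$, and let $u=u_{j+1}$. For all other chains $Q_{j+1,\gamma}=Q_{j,\gamma}=0$.

If $j_0\le j$, take $V^-=[u-h,u-h/2]$ and $V^+=[u+h/2,u+h]$. As $|u-u_j|\le h/2$, these lie in the windows of scale $r_j$ immediately to the left and to the right of $u_j$. If $j_0=j+1$, take $V^-=[u-h/2,u]$ and $V^+=[u,u+h/2]$. No node of $T_j$ lies in $(u-h/2,u+h/2)$, since $\phi_j$ would send it to $u$. So in this case $V^-$ and $V^+$ lie in the same window of scale $r_j$.

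In both cases $S_{j+1}-S_j$ agrees on the interior of $V^\pm$ with a polynomial $D^\pm$, and $Q_{j+1,\gamma}-Q_{j,\gamma}=D^+-D^-$. Since $V^\pm\subset[\tau_\gamma-2h,\tau_\gamma+2h]$, Lemma~\ref{local}(2) gives
\[
|Q_{j+1,\gamma}-Q_{j,\gamma}|_{\tau_\gamma,h}\le C\|S_{j+1}-S_j\|_{[u-h,u+h]}.
\]
Almost every point lies in at most two of the intervals $[u-h,u+h]$, $u\in T_{j+1}$. Also $\|S_{j+1}-S_j\|\le e(r_j)+e(r_{j+1})$. Squaring, summing over $\gamma$ and using \eqref{hyp}, we obtain
\begin{equation}\label{incr}
\|b_{j+1,i}-b_{j,i}\|_{\ell^2(\Gamma)}\le Cr_{j+1}^{s-i-1/2},\qquad 0\le i\le k.
\end{equation}

\emph{Summation.} If $i>s-\frac12$, the bounds \eqref{incr} grow at least geometrically in $j$. Summing them from the first scale gives $\|b_{j,i}\|_{\ell^2}\le Cr_j^{s-i-1/2}$. If $i<s-\frac12$, they decay at least geometrically. Then $b_{j,i}$ converges to some $b_{\infty,i}\in\ell^2(\Gamma)$, and $\|b_{j,i}-b_{\infty,i}\|_{\ell^2}\le Cr_j^{s-i-1/2}$. Lemma~\ref{jumps}(1), applied with the points $\tau_\gamma$, now yields
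\[
\omega(r_j)\le Ce(r_j)+C\sum_{i=0}^kr_j^{i+1/2}\|b_{j,i}\|_{\ell^2}
\le Cr_j^s+C\sum_{\substack{0\le i\le k\\ i<s-1/2}}r_j^{i+1/2}\|b_{\infty,i}\|_{\ell^2}.
\]
If all the limits $b_{\infty,i}$ vanish, we have (i). Otherwise let $p$ be the least index with $b_{\infty,p}\ne0$. Then $\omega(r_j)=O(r_j^{p+1/2})$, and it remains to find the break.

\emph{The break.} Choose $\gamma=(u_j)$ with $b_{\infty,p}(\gamma)\ne0$, and let $\tau=\tau_\gamma$. For small $h$, let $j$ be the index with $r_{j+1}\le h/4<r_j$. Then $|\tau-u_j|\le h/4$, so Lemma~\ref{jumps}(2) and \eqref{hyp} give
\[
|b_{j,p}(\gamma)|\,h^{p+1/2}\le CE([\tau-h,\tau+h])+Ce(r_j)\le CE([\tau-h,\tau+h])+Ch^s.
\]
As $h\to0$ we have $b_{j,p}(\gamma)\to b_{\infty,p}(\gamma)\ne0$ and $h^s=o(h^{p+1/2})$. Hence $y$ has a break of order $p$ at $\tau$.
\end{proof}

\subsection{The scaling exponent and the limit law.}

Our first main theorem identifies the DFA exponent.

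\begin{theorem}\label{exponent}
Let $\cR$ be a set of scales.
\begin{enumerate}
\item Suppose that $\lambda(\cR)=1$, that $x$ is integrable and that $\alpha(x)\ne\sigma(x)$. Then $y$ has a break at a point $\tau$, of an order $p$ with $\sigma(x)=p+\frac12$, and $\tau$ is $\beta$-resonant whenever $1<\beta<\alpha(x)/\sigma(x)$.
\item Let $k\ge1$. Then $\alpha(x)=\sigma(x)$ for every continuous $x$ if and only if $\lambda(\cR)=1$ and either $k=1$ or no point is resonant.
\item Let $k\ge1$. Then $\alpha(x)=\sigma(x)$ for every integrable $x$ if and only if $\lambda(\cR)=1$ and no point is resonant.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{basic}(1), $\alpha>\sigma$. Choose $\sigma<s<s'<\alpha$ with $s-\frac12\notin\Z$, and take $(r_j)$ from Lemma~\ref{select}(1). We have $e(r_j)=O(r_j^{s'})$, and $r_j^{s'}\le r_{j+1}^s$ for large $j$, so \eqref{hyp} holds.

A bound $\omega(r_j)=O(r_j^a)$ with $0<a\le k+1$ implies $\sigma\ge a$. Indeed, for $r_{j+1}<h\le r_j$ it gives $\omega(h)\le\omega(r_j)\le Ch^{a-o(1)}$. This excludes case (i) of Lemma~\ref{alternative}. In case (ii) it gives $\sigma\ge p+\frac12$, and equality holds by Lemma~\ref{break}. Let $\tau$ be the location of the break. By Lemma~\ref{basic}(2), $d(\tau,r)^\sigma=O(r^a)$ on $\cR$ for each $a<\alpha$, which is the asserted resonance.

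(2) and (3). The conditions are sufficient by (1), since Lemma~\ref{break} shows that a continuous signal has no break when $k=1$.

If $\tau$ is $\beta$-resonant, then $g_{k,\tau}$ has $\sigma=k+\frac12$, while Lemma~\ref{basic}(3) gives $\alpha\ge\min\{k+1,\beta\sigma\}>\sigma$. This signal is integrable, and it is continuous if $k\ge2$.

If $\lambda(\cR)>1$, take $\delta$ and $N$ from Lemma~\ref{select}(3), and let $y=w_{s,N}$ with $s=3/2$. For $r\in\cR$ and $n\in N$, either $2^{-n}<r^{1/(1-\delta)}$ or $2^n<r^{-1/(1+\delta)}$. Therefore
\[
2^{-ns}\min\{1,(2^nr)^{k+1}\}\le r^{s/(1-\delta)}+r^{s+(k+1-s)\delta/(1+\delta)}.
\]
By \eqref{weier} and Lemma~\ref{basic}(1), this continuous signal has $\alpha>s=\sigma$.
\end{proof}

If the gaps are bounded in ratio, one recovers the Besov class itself and not only the exponent.

\begin{corollary}\label{besov}
Suppose that $\cR(h)\ge ch$ for small $h$. Suppose also that no point is resonant, or that $x$ is continuous and $k\le1$. Let $0<s<k+1$ with $s-\frac12\notin\Z$. Then $\cF_k(r)=O(r^s)$ on $\cR$ if and only if $y\in B^s_{2,\infty}$.
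\end{corollary}
\begin{proof}
One direction is Lemma~\ref{basic}(1). For the other, choose $r_j\in\cR$ with $cr_j/8\le r_{j+1}\le r_j/4$, so that \eqref{hyp} holds. Case (ii) of Lemma~\ref{alternative} is excluded by Lemma~\ref{basic}(2) or by Lemma~\ref{break}. Case (i) gives $\omega(h)=O(h^s)$, because the ratios $r_j/r_{j+1}$ are bounded.
\end{proof}

We turn to the extension of \eqref{GIlaw}. Put
\[
\lambda_k=\frac{2k+2}{2k+1},\qquad c_k=\frac{(k+1)!}{(2k+2)!\sqrt{2k+3}},
\]
so that $c_0=1/\sqrt{12}$ and $c_1=1/\sqrt{720}$. Let $L_k(x)=M^{-1/2}\|(x-\bar x)^{(k)}\|$ if $x\in H^k$, and $L_k(x)=\infty$ otherwise. We say that $x$ \emph{obeys the limit law} if
\begin{equation}\label{law}
\limsup_{r\to0,\ r\in\cR}\frac{\cF_k(r)}{r^{k+1}}=c_kL_k(x).
\end{equation}

\begin{theorem}\label{limit}
Let $\cR$ be a set of scales.
\begin{enumerate}
\item If $x\in H^k$, then $\lim_{r\to0^+}\cF_k(r)/r^{k+1}=c_kL_k(x)$.
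\item Suppose that $\lambda(\cR)<\lambda_k$. Every continuous $x$ obeys the limit law if and only if $k\le1$ or no point is $\lambda_k$-resonant. Every integrable $x$ obeys it if and only if $k=0$ or no point is $\lambda_k$-resonant.
\item If $k\ge1$ and $\cR=\{r_j\}$, with $r_1<1$ and $r_{j+1}\le r_j^{\lambda_k}$, then some continuous $x$ does not obey the limit law.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By the formula for the norm of a Legendre polynomial, $c_k$ is the distance in $L^2(0,1)$ from $t^{k+1}/(k+1)!$ to the polynomials of degree at most $k$. If $y\in C^{k+2}[0,M]$ and $I$ is a window with left endpoint $u$, Taylor's formula therefore gives
\[
E(I)=c_k|y^{(k+1)}(u)|\,|I|^{k+3/2}+O(r^{k+5/2}).
\]
Up to an error $O(r)$, the quantity $e(r)^2/r^{2k+2}$ is then a Riemann sum for $c_k^2\|y^{(k+1)}\|^2$. The general case follows by density, because the seminorms $e(r)/r^{k+1}$ are all bounded by $2^{k+1}\|y^{(k+1)}\|$.

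(2) Suppose that $k\ge1$ and that $\tau$ is $\lambda_k$-resonant. By Lemma~\ref{basic}(3), $g_{k,\tau}$ has $e(r)=O(r^{k+1})$ on $\cR$, although $L_k=\infty$. Its signal is continuous when $k\ge2$. So the conditions are necessary.

For sufficiency, by (1) it is enough to show that $e(r)=O(r^{k+1})$ on $\cR$ implies $y\in H^{k+1}$. Choose $\mu$ with $\lambda(\cR)<\mu<\lambda_k$, and take $\mu_0$ and $(r_j)$ from Lemma~\ref{select}(2). Then \eqref{hyp} holds with
\[
s=(k+1)/\mu\in(k+\tfrac12,k+1).
\]
A break of order $p$ at $\tau$ would give $d(\tau,r)=O(r^{(k+1)/(p+1/2)})$ by Lemma~\ref{basic}(2), so $\tau$ would be $\lambda_k$-resonant. By Lemma~\ref{break} it would also force $k\ge1$, and $k\ge2$ for continuous $x$. Under either hypothesis there is thus no break, and Lemma~\ref{alternative} gives $\omega(r_j)=O(r_j^s)$.

We now raise the exponent from $s$ to $k+1$. Define $Z_j$, $\theta_j$ and $\mu_j$ by
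\[
Z_j=\max\{1,\omega(r_j)/r_j^{k+1}\}=r_j^{-\theta_j},\qquad r_{j+1}=r_j^{\mu_j}.
\]
Then $\mu_0\le\mu_j\le\mu$ for $j\geq1$, and $\theta=\limsup\theta_j$ satisfies $0\le\theta\le k+1-s<\frac12$. Let $r_{j+1}/r_j\le\eta\le1$. By (W1), $\omega(\eta r_j)\le C(\eta r_j)^{k+1}Z_{j+1}$. Hence Lemma~\ref{jumps}(3), with $r=r_j$ and $h=\eta r_j$, gives
\[
Z_j\le C\bigl(\eta^{1/2}Z_{j+1}+\eta^{-k-1/2}\bigr).
\]
Take $\eta=\max\{r_{j+1}/r_j,\,Z_{j+1}^{-1/(k+1)}\}$. Then the second term is at most the first, and
\begin{equation}\label{rec}
Z_j\le C\max\bigl\{(r_{j+1}/r_j)^{1/2}Z_{j+1},\ Z_{j+1}^{1/\lambda_k}\bigr\}.
\end{equation}
In terms of exponents this reads
\[
\theta_j\le\max\bigl\{\tfrac12-\mu_j(\tfrac12-\theta_{j+1}),\ \mu_j\theta_{j+1}/\lambda_k\bigr\}+o(1),
\]
and passing to the upper limit gives
\[
\theta\le\max\bigl\{\tfrac12-\mu_0(\tfrac12-\theta),\ \mu\theta/\lambda_k\bigr\}.
\]
The first entry is smaller than $\theta$, since $\mu_0>1$ and $\theta<\frac12$. Thus $\theta\le\mu\theta/\lambda_k$, which forces $\theta=0$.

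So $Z_{j+1}=r_{j+1}^{-o(1)}$, while $r_{j+1}/r_j\le r_{j+1}^{1-1/\mu_0}$. For large $j$ the first entry in \eqref{rec} is therefore at most $1$, and $\log Z_j\le C+\lambda_k^{-1}\log Z_{j+1}$. Iterating $n$ times and using $\theta_{j+n}\le1$, we get for large $j$
\[
\log Z_j\le\frac{C}{1-\lambda_k^{-1}}+\lambda_k^{-n}\log Z_{j+n}
\le\frac{C}{1-\lambda_k^{-1}}+\Bigl(\frac{\mu}{\lambda_k}\Bigr)^n\log\frac1{r_j}.
\]
Letting $n\to\infty$ shows that $(Z_j)$ is bounded. Given $h$, apply (W1) with any $r_j\le h$ to obtain $\omega(h)\le Ch^{k+1}$. By (W2), $y\in H^{k+1}$.

(3) After discarding finitely many scales, we may assume $r_{j+1}\le r_j/16$. For $u\in T_{r_j}$, let $K_j(u)=[u-2r_{j+1},u+2r_{j+1}]$. There are two nodes $u',u''\in T_{r_{j+1}}$ within distance $r_{j+1}$ of $u$, and $K_{j+1}(u')$ and $K_{j+1}(u'')$ are disjoint subintervals of $K_j(u)$. Starting from one node and repeating this choice, we obtain a Cantor set $K\subset(0,M)$ of Lebesgue measure zero, with $d(\tau,r_j)\le2r_{j+1}$ for all $\tau\in K$ and all $j$. Let $\nu$ be a probability measure on $K$ without atoms, and put
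\[
y=\int g_{k,\tau}\,d\nu(\tau).
\]
Then $y^{(k)}(t)=k!\,\nu([0,t])$ is continuous but not absolutely continuous. So $x$ is continuous and $L_k(x)=\infty$. On the other hand, Minkowski's inequality and Lemma~\ref{basic}(3) give, for large $j$,
\[
e(r_j)\le(2r_{j+1})^{k+1/2}\le2^{k+1/2}r_j^{k+1}.\qedhere
\]
\end{proof}

For $k=1$, part (3) with $r_{j+1}=r_j^{4/3}$ shows that the hypothesis $\lambda(\cR)<4/3$ in part (2) cannot be relaxed to $\lambda(\cR)\le4/3$. The signal built there also shows that, for $k\geq1$, the upper limit in \eqref{law} cannot be replaced by a limit, even when $\cR=(0,M/2]$.

For geometric scales the two theorems give a complete classification.

\begin{corollary}\label{pairs}
Let $k\ge1$ and $\cR=\{r_0\rho^{-j}:j\ge0\}$ with $\rho>1$. As $x$ ranges over the continuous functions, the pairs $(\sigma(x),\alpha(x))$ are exactly the pairs $(s,s)$ with $1\le s\le k+1$, together with the pairs $(p+\frac12,s)$ with
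\[
p\in\{2,\dots,k\},\qquad p+\tfrac12<s\le\min\bigl\{k+1,\ (p+\tfrac12)(1+\kappa(\rho))\bigr\}.
\]
In particular, $\alpha(x)=\sigma(x)$ for all continuous $x$ if and only if $k=1$ or $\rho$ is not a Pisot number. All continuous $x$ obey the limit law if and only if $k=1$ or $\kappa(\rho)<1/(2k+1)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{exponent}(1), Lemma~\ref{break} and Theorem~\ref{pisot}, no other pairs occur.

The function $w_{s,\N}$ has $\sigma=s$, and by \eqref{weier} it has no break of an order $p$ with $p+\frac12=s$. By Theorem~\ref{exponent}(1) it realizes the pair $(s,s)$.

Let $(p+\frac12,s)$ be a pair of the second kind. Choose a finite $\beta\le1+\kappa(\rho)$ with $\beta(p+\frac12)\ge s$, and with strict inequality if $s<(p+\frac12)(1+\kappa(\rho))$. Let $\tau$ be $\beta$-resonant, and put $y=w_{s,\N}+g_{p,\tau}$. Since $\omega(h)$ and $e(r)$ are seminorms, Example~\ref{tests} and Lemma~\ref{basic} give $\sigma=p+\frac12$ and $\alpha\ge s$. If $s$ is the largest value allowed in the statement, then $\alpha=s$ by the first sentence of the proof. Otherwise $s<k+1$ and $\beta(p+\frac12)>s$. Then $\alpha>s$ would imply that $w_{s,\N}=y-g_{p,\tau}$ also has DFA exponent greater than $s$, which is false.

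The assertion on the limit law follows from Theorems~\ref{limit}(2) and~\ref{pisot}.
\end{proof}

The smallest Pisot number is $1.3247\ldots$ \cite{Sie}. Ratios below it, such as $2^{1/8}$ or $1.2$, therefore give the correct exponent for every $k$ and every signal. We close with two explicit signals.

\begin{example}\normalfont
Let $k=1$ and $x(t)=|t-\tau|^a$, with $0<a<\frac12$ and $\tau\in(0,M)$. Up to an affine function, $y$ is homogeneous of degree $a+1$ about $\tau$, and $\Delta_1^2y$ is square integrable on the whole line. By scaling, $\omega(h)$ is comparable to $h^{a+3/2}$. Hence $\alpha(x)=a+\frac32$ whenever $\lambda(\cR)=1$. The test signal $|t-1|^{1/3}$ of \cite{GI}, taken on an interval with $M>1$, has exponent $11/6$, whereas \eqref{GIlaw} assigns it the exponent $1$. This is consistent with the exponents between $1.5$ and $2$ that \cite{GI} reports for classical DFA of sampled functions with cusps.
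\end{example}

\begin{example}\normalfont
Let $k=2$ and $x(t)=|t-r_0|$, so that $y$ differs from $g_{2,r_0}$ by a quadratic polynomial and $\sigma(x)=5/2$. Along the scales $r_0\rho^{-j}$ with $\rho=\sqrt2$, which is not a Pisot number, $\alpha(x)=5/2$. If $\rho$ is the golden ratio, then $\kappa(\rho)=1$ and the point $r_0$ is $2$-resonant. In that case $\cF_2(r)=O(r^5)$ along these scales, and $\alpha(x)=3$.
\end{example}

\section{Conclusions}

The exponent one found in \cite{GI} is the ceiling $k+1$ in the case $k=0$. With least-squares detrending of degree $k\ge1$, continuous deterministic signals take every exponent in $[1,k+1]$, so neither randomness nor sampling is needed for DFA to tell signals apart. What the method measures is the Sobolev regularity of the integrated signal. It can overestimate this regularity in exactly two ways: the window lengths may leave gaps of power size, or a break of the signal may stay abnormally close to a window boundary at all small scales. For geometric window lengths only the second is possible, and only when the ratio is a Pisot number.

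These statements concern the limit of small windows and do not quantify the error of a regression over a finite range of scales. We have also not characterized the sets with $\lambda(\cR)\ge\lambda_k$ on which the limit law holds.

\end{document}
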